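\documentclass[12pt]{article}
\usepackage{amsfonts,latexsym,amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\numberwithin{equation}{section}
\def\qed{\hfill \rule{4pt}{7pt}}
\def\pf{\noindent {\it Proof.} }

\begin{document}
\begin{center}
{\large {\bf Franklin Type Polynomials and the Prime Factors\\[2pt] of Partition Numbers}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 6mm \noindent{\bf Abstract.}
We show that for large $n$ at least $\sqrt n/(6000\log n)$ of the partition numbers
$p(1),\ldots,p(n)$ are multiplicatively independent. Hence their product has at least
this many distinct prime factors. This gives a power of $n$ in a problem of Erd\H{o}s and
Ivi\'c, for which Schinzel and Wirsing obtained a bound of order $\log n$ in 1987.
The proof uses polynomials that have coefficients $0,\pm1$ and are exponentially small
near $1$, as is the series in Euler's pentagonal number theorem. Using finite Euler products,
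we also obtain a power bound in short intervals. Moreover, we derive lower bounds for the number of values
taken by the function that counts abelian groups. Finally, we extend the results
to partitions into distinct parts, to the coefficients of the $j$-function, and to
arithmetic progressions.

\noindent {\bf Keywords}: partition function, Erd\H{o}s--Ivi\'c problem, multiplicative
independence, Franklin type polynomial, pentagonal number theorem.

\noindent {\bf AMS Mathematical Subject Classifications}: 11P82, 11P83, 05A17

\section{Introduction}

Our main result is a lower bound of order $\sqrt n/\log n$ for the number of primes that
divide at least one of $p(1),\ldots,p(n)$, where $p(k)$ is the number of partitions of $k$.
It is obtained from polynomials that imitate the cancellation in Euler's pentagonal number
theorem. The same approach applies to short intervals, to the enumeration of abelian groups,
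and to other sequences with a formula of Hardy--Ramanujan type.

Write $(z;z)_i=(1-z)(1-z^2)\cdots(1-z^i)$. Euler's theorem states that
\begin{equation}\label{euler}
(z;z)_\infty=\sum_{k=-\infty}^{\infty}(-1)^kz^{k(3k-1)/2},
\end{equation}
and Franklin's involution explains why only the coefficients $0,\pm1$ survive.
Chen and Liu \cite{chenliu} constructed an involution of the same type for squares. It
decides exactly when the prime $2$ divides the number of partitions of $n$ into distinct parts with
odd smallest part.

For $p(n)$, whose generating function is the reciprocal of (\ref{euler}), no such description
is known for any prime. Ono \cite{ono} proved that every prime divides some $p(n)$.
Recently Choi \cite{choi} announced that $p(n)$ meets every residue class to a modulus prime
to $6$ infinitely often, and Wang \cite{wang} showed that each parity occurs for
$X^{3/4-o(1)}$ or more integers $n\le X$. These theorems treat a fixed modulus. A different
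question is how many primes have appeared by the $n$-th step.

\vskip 2mm
\noindent{\bf A Problem of Erd\H{o}s and Ivi\'c.} Let $F(n)$ be the number of distinct prime
factors of $p(1)p(2)\cdots p(n)$. How fast does $F(n)$ grow?
\vskip 2mm

Erd\H{o}s and Ivi\'c \cite{ei} conjectured that $F(n)\to\infty$, and this was proved by
Schinzel, see \cite{ei}. Erd\H{o}s also asked whether $F(n)>n$ for all large $n$, see
\cite{bloom}. Schinzel and Wirsing \cite{sw} showed that
\begin{equation}\label{swbound}
F(n)\gg\log n
\end{equation}
by finding that many multiplicatively independent values of $p$. As far as we know, the order of
magnitude in (\ref{swbound}) has not been improved since. For the largest prime factor of
an individual value $p(n)$, see Cilleruelo and Luca \cite{cl}. We shall prove that
\begin{equation}\label{main}
F(n)\ge\frac{\sqrt n}{6000\log n}
\end{equation}
for all large $n$, again as a consequence of multiplicative independence, see Theorem
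\ref{thm-main}. In particular, one of $p(1),\ldots,p(n)$ has a prime factor $\gg\sqrt n$.
We do not settle the question whether $F(n)>n$.

The idea is to form products of powers of partition numbers that are extremely close to $1$,
at many different scales. Like Schinzel and Wirsing, we start from the Hardy--Ramanujan formula
and take linear combinations of the numbers $\log p(k)$. The $j$-th difference is known to have
a fixed sign for large $k$, see Chen, Wang and Xie \cite{cwx}. However, the coefficients of
$(1-z)^j$ have total size $2^j$, and this is what limits ordinary differences to a logarithmic
bound.

The series (\ref{euler}) suggests a better choice: it has tiny coefficients, and yet it is
exponentially small as $z\to1$. In Section 2 we give polynomials with both properties. They come
from the pigeonhole principle rather than from an involution. In Section 3 we write
$\log(p(k+1)/p(k))$, up to an exponentially small error, as the Laplace transform of a positive
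function. The {\it square} of one of our polynomials therefore yields a positive quantity, which
can be bounded from below. In Section 4 we show that translating this single polynomial
produces $\gg\sqrt n$ different scales, and (\ref{main}) follows by counting.

The first further result concerns short intervals, which were also considered in \cite{sw}
with bounds of order at most $\log N$. In Section 5 we use explicit products of the polynomials
$(z;z)_i$ to show that at least $R^{1/3}/50$ of
\[
p(N),\ p(N+1),\ \ldots,\ p(N+R)
\]
are multiplicatively independent when $N$ is large and $2\le R\le N^{2/3}$.
The second, in Section 6, concerns the number of abelian groups of a given order, which is the
origin of the problem in \cite{ei}. The last section gives a more general theorem, which covers
partitions into distinct parts.

\section{Polynomials of Franklin type}

We say that a polynomial $A(z)$ is of {\it Franklin type} if $A(0)=1$ and all its coefficients
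belong to $\{0,1,-1\}$. For example,
\[
(z;z)_3=1-z-z^2+z^4+z^5-z^6
\]
is of Franklin type, whereas $(z;z)_4$ contains the term $2z^5$. For any polynomial $P$, let $|P|$
denote the sum of the absolute values of its coefficients. Clearly $|PQ|\le|P||Q|$.

In this section we show that a Franklin type polynomial can be very small near $1$, but not
arbitrarily small. Estimates of this kind are due to Borwein, Erd\'elyi and K\'os \cite{bek}, and
the use of the pigeonhole principle goes back to Bloch and P\'olya \cite{bp}. We include short
proofs of the forms that we need.

\begin{thm}\label{thm-upper}
Let $J\ge2$ be an integer and let $H=4J^2$. There is a Franklin type polynomial $A$ of degree less
than $H$ such that
\[
|A(e^{-t})|\le He^{-J}e^{4Ht}\qquad\mbox{for all }t\ge0.
\]
\end{thm}

\pf For a vector $x=(x_0,\ldots,x_{H-1})$ and $j\ge0$, put
\[
\mu_j(x)=\sum_{h=0}^{H-1}x_h(h/H)^j .
\]
If $x\in\{0,1\}^H$, then $0\le\mu_j(x)\le H$. The cube $[0,H]^J$ can be covered by at most $(2He^J)^J$
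cubes of side $e^{-J}$. This number is less than $2^H$, since $8J^2e^J<16^J$ for $J\ge2$. Hence there
are distinct $x,y\in\{0,1\}^H$ with $|\mu_j(x-y)|\le e^{-J}$ for $0\le j<J$. For $j\ge J$ we have
$|\mu_j(x-y)|\le H$. In both cases,
\[
|\mu_j(x-y)|\le He^{j-J}.
\]
The nonzero polynomial $B(z)=\sum_h(x_h-y_h)z^h$ thus satisfies
\[
|B(e^{-t})|=\Big|\sum_{j\ge0}\frac{(-Ht)^j}{j!}\,\mu_j(x-y)\Big|\le He^{-J}e^{eHt}.
\]
Let $A$ be the quotient of $B$ by its term of lowest degree. This division multiplies the bound by at
most $e^{Ht}$, and $e+1<4$. \qed

\vskip 2mm
The lower bound does not depend on the degree.

\begin{thm}\label{thm-lower}
For every Franklin type polynomial $A$ and every positive integer $m$,
\[
\int_0^{6/m}A(e^{-t})^2\,dt\ge\frac{81^{-2m}}{24m^3}.
\]
\end{thm}

\pf Let $U=U_{m-1}$ be the Chebyshev polynomial defined by $U(\cos\theta)=\sin m\theta/\sin\theta$.
Then $U(1)=m$, and $U(x)^2\le1/(1-x^2)$ for $|x|<1$. The recurrence $U_{i+1}=2xU_i-U_{i-1}$ gives
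$|U|\le3^m$. Since $U^4$ is even, we may define a polynomial
\[
T(y)=\frac{y\,U(\sqrt y)^4}{m^4}=\sum_{j=1}^{2m-1}c_jy^j .
\]
We have $T(1)=1$ and $|T|\le81^m$. For $v>0$,
\[
0\le T(e^{-v})\le\frac{e^{-v}}{m^4(1-e^{-v})^2}\le\frac1{m^4v^2}.
\]
Write $A(z)=\sum_hx_hz^h$. If $\tau\ge2/m^2$, then
\[
\sum_{j=1}^{2m-1}c_jA(e^{-j\tau})=\sum_{h\ge0}x_hT(e^{-h\tau})
\ge1-\sum_{h\ge1}\frac1{4h^2}>\frac12 .
\]
Integrating over $2/m^2\le\tau\le3/m^2$ and substituting $t=j\tau$ in the $j$-th term, we find that
\[
\frac1{2m^2}\le81^m\int_0^{6/m}|A(e^{-t})|\,dt .
\]
The assertion follows from the Cauchy--Schwarz inequality. \qed

\section{Products of partition numbers}

In this section we isolate the one property of $p(k)$ that will be used. We call a sequence
$a(1),a(2),\ldots$ of positive integers {\it regular} if there are constants $\delta,c_0>0$ and a
measurable function $w\ge0$ on $(0,\infty)$ such that
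\[
w(t)\ge c_0\quad\mbox{for }0<t\le1,\qquad \int_0^\infty e^{-t}w(t)\,dt<\infty,
\]
and, for $k\ge1$,
\begin{equation}\label{regular}
\log\frac{a(k+1)}{a(k)}=\int_0^\infty e^{-kt}w(t)\,dt+O\big(e^{-\delta\sqrt k}\big).
\end{equation}
From now on, implied constants and the meaning of ``large'' depend only on the sequence and on
$\delta$, $c_0$, $w$.

\begin{thm}\label{thm-regular}
The sequence $p(k)$ is regular, with $\delta=1$.
\end{thm}

\pf Let $I_\nu$ be the modified Bessel function, and put $x=\kappa\sqrt{k-\alpha}$ with
$\kappa=\pi\sqrt{2/3}$ and $\alpha=1/24$. The first term of the formula of Hardy, Ramanujan and
Rademacher \cite{hr,rad1} gives
\[
p(k)=\frac{2\pi}{(24k-1)^{3/4}}\,I_{3/2}(x)+O(e^{x/2}).
\]
The main term has order $e^x/k$, and $\kappa/2>1$. Therefore, with $\nu=3/2$, $\delta=1$ and a
constant $C>0$,
\begin{equation}\label{bessel}
p(k)=Cx^{-\nu}I_\nu(x)\big(1+O(e^{-\delta\sqrt k})\big).
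\end{equation}

For $\nu>-1$, let $j_1<j_2<\cdots$ be the positive zeros of the Bessel function $J_\nu$. Then
\cite[\S15.41]{watson}
\[
x^{-\nu}I_\nu(x)=\frac{1}{2^\nu\,\Gamma(\nu+1)}\prod_{i\ge1}\Big(1+\frac{x^2}{j_i^2}\Big).
\]
The $i$-th factor is a constant multiple of $k+\alpha_i$, where $\alpha_i=j_i^2/\kappa^2-\alpha>-1$.
Hence
\[
\log\frac{p(k+1)}{p(k)}=\sum_{i\ge1}\log\frac{k+1+\alpha_i}{k+\alpha_i}+O\big(e^{-\delta\sqrt k}\big).
\]
For $y>0$ we have Frullani's integral
\[
\log\frac{y+1}{y}=\int_0^\infty e^{-yt}\,\frac{1-e^{-t}}t\,dt .
\]
All terms being positive, we may sum under the integral sign. This gives (\ref{regular}) with
\[
w(t)=\frac{1-e^{-t}}t\sum_{i\ge1}e^{-\alpha_it}.
\]
The term $i=1$ shows that $w$ has a positive lower bound on $(0,1]$. The convergence of the product
shows that the integral is finite for $k=1$. \qed

\vskip 2mm
Let $a(k)$ be a regular sequence. To a polynomial $P(z)=\sum_he_hz^h$ with integer coefficients and an
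integer $k\ge1$ we attach the rational number and the integral
\[
u(P,k)=\prod_h\Big(\frac{a(k+h+1)}{a(k+h)}\Big)^{e_h},\qquad
I(P,k)=\int_0^\infty P(e^{-t})\,e^{-kt}w(t)\,dt .
\]
For example, if $P=(z;z)_1(z;z)_2=1-2z+2z^3-z^4$, then
\[
u(P,k)=\frac{a(k+1)^3\,a(k+4)^3}{a(k)\,a(k+2)^2\,a(k+3)^2\,a(k+5)} .
\]
It follows from (\ref{regular}) that
\begin{equation}\label{approx}
\log u(P,k)=I(P,k)+O\big(|P|\,e^{-\delta\sqrt k}\big).
\end{equation}

For a positive rational number $u=\prod_\ell\ell^{v_\ell}$, where $\ell$ runs over the primes, put
$\|u\|=\sum_\ell|v_\ell|\log\ell$. By (\ref{regular}) we have $\|a(k)\|=\log a(k)\ll k$. Thus
\begin{equation}\label{height}
\|u(P,k)\|\ll|P|\,(k+\deg P+1).
\end{equation}

The {\it rank} of a finite set of positive integers is the largest number of multiplicatively
independent elements in it. It equals the rank of the multiplicative group generated by the set, and it
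is at most the number of primes dividing some element. The following statement converts many scales
into large rank.

\begin{thm}\label{thm-count}
Let $\Gamma$ be a group of positive rational numbers of finite rank $r$, and let $L\ge2$ be an integer.
Suppose that $u_1,\ldots,u_m\in\Gamma$ satisfy
\[
u_i>1,\quad\|u_i\|\le B\quad(1\le i\le m),\qquad u_{i+1}^L\le u_i\quad(1\le i<m).
\]
Then the $L^m$ products $u_1^{c_1}\cdots u_m^{c_m}$ with integers $0\le c_i<L$ are distinct, and
\[
r\ge\frac{m\log L}{\log(1+3mLB)} .
\]
\end{thm}

\pf Suppose that two exponent vectors first differ at the index $i$. This index contributes at least
$\log u_i$, in absolute value, to the difference of the logarithms of the two products. The later indices
contribute at most
\[
(L-1)\big(L^{-1}+\cdots+L^{-(m-i)}\big)\log u_i<\log u_i .
\]
So the products are distinct.

Identify $u$ with the vector $(v_\ell)$. Then $\Gamma$ spans a real vector space of dimension $r$, on which
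$\|\cdot\|$ is a norm. The $L^m$ products have norm at most $mLB$ and mutual distance at least $\log2$.
The open balls of radius $\frac12\log2$ around them are disjoint, and they lie in the ball of radius
$mLB+\frac12\log2$ around the origin. Comparing volumes, we obtain
\[
L^m\le\Big(1+\frac{2mLB}{\log2}\Big)^r\le(1+3mLB)^r .
\]
This completes the proof. \qed

\section{The problem of Erd\H{o}s and Ivi\'c}

We now construct $\gg\sqrt n$ scales from a single Franklin type polynomial.

\begin{thm}\label{thm-scales}
Let $a(k)$ be a regular sequence, and let $b=\lceil(18/\delta)^2\rceil$. For every large integer $m$ there
are a polynomial $P$ with integer coefficients and integers $k_1,\ldots,k_m$ such that
\[
|P|\ll m^4,\qquad bm^2<k_i,\qquad k_i+\deg P+1\le3240\,bm^2,
\]
and such that the numbers $u_i=u(P,k_i)$ satisfy $u_i>1$ for all $i$ and $u_{i+1}^2\le u_i$ for $i<m$.
\end{thm}

\pf Let $A$ be the polynomial given by Theorem \ref{thm-upper} for $J=9m$ and $H=324m^2$. Put
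\[
P(z)=A(z^b)^2,\qquad s(k)=I(P,k)=\int_0^\infty A(e^{-bt})^2e^{-kt}w(t)\,dt .
\]
Then $|P|\le H^2$ and $\deg P\le2b(H-1)$, and $s(k)>0$ for all $k\ge1$. We shall follow $s(k)$ from
$K_0=bm^2$ to $K_1=8bH+1$. Note that
\[
K_1+\deg P+1\le10bH=3240\,bm^2 .
\]

\vskip 1mm
\noindent Step 1. The two endpoints. Restrict the integral to $0<t\le6/(bm)$, where $w(t)\ge c_0$ and
$e^{-K_0t}\ge e^{-6m}$. Theorem \ref{thm-lower} gives
\begin{equation}\label{left}
s(K_0)\ge\frac{c_0\,e^{-6m}\,81^{-2m}}{24\,bm^3}>e^{-15m}
\end{equation}
for large $m$, because $6+2\log81<14.8$. On the other hand, Theorem \ref{thm-upper} gives
$A(e^{-bt})^2\le H^2e^{-18m}e^{8bHt}$. Hence, for large $m$,
\begin{equation}\label{right}
s(K_1)\le H^2e^{-18m}\int_0^\infty e^{-t}w(t)\,dt\le e^{-17m}.
\end{equation}

\vskip 1mm
\noindent Step 2. The descent is slow. By the Cauchy--Schwarz inequality, $s(k)^2\le s(k-1)s(k+1)$ for
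$k\ge2$. So the ratio $s(k+1)/s(k)$ is nondecreasing. For $k\ge K_0$ it is at least the geometric mean of the
first $K_0-1$ ratios. Since $s(1)\ll H^2$, we deduce from (\ref{left}) that
\begin{equation}\label{slow}
\frac{s(k+1)}{s(k)}\ge\Big(\frac{s(K_0)}{s(1)}\Big)^{1/(K_0-1)}
\ge\exp\Big(-\frac{15m+O(\log m)}{bm^2-1}\Big)\ge\frac1e
\end{equation}
for $k\ge K_0$ and large $m$.

\vskip 1mm
\noindent Step 3. The choice of scales. For $1\le i\le m$, let $k_i$ be the least integer $k\ge K_0$ with
$s(k)\le e^{-15m-2i}$. By (\ref{left}) and (\ref{right}), it exists and $K_0<k_i\le K_1$. By minimality and
(\ref{slow}),
\[
e^{-15m-2i-1}<s(k_i)\le e^{-15m-2i}.
\]
In particular $s(k_{i+1})<s(k_i)/e$ and $s(k_i)>e^{-17m-1}$. The choice of $b$ ensures that
$\delta\sqrt{k_i}\ge18m$. Hence (\ref{approx}) yields
\[
\log u_i=s(k_i)+O(m^4e^{-18m})=s(k_i)\big(1+O(m^4e^{-m})\big).
\]
For large $m$ it follows that $\log u_i>0$ and $\log u_{i+1}\le\frac12\log u_i$, as required. \qed

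\vskip 2mm
We are now in a position to prove (\ref{main}).

\begin{thm}\label{thm-main}
For every regular sequence, the set $\{a(1),\ldots,a(n)\}$ has rank $\gg\sqrt n/\log n$ when $n$ is large. In
particular, for all large $n$, at least
\[
\frac{\sqrt n}{6000\log n}
\]
of the numbers $p(1),\ldots,p(n)$ are multiplicatively independent. Their product has at least this many
distinct prime factors, and its largest prime factor is $\gg\sqrt n$.
\end{thm}

\pf Apply Theorem \ref{thm-scales} with $m=\lfloor\sqrt{n/(3240b)}\rfloor$. The numbers $u_i$ lie in the group
generated by $a(1),\ldots,a(n)$, and $\|u_i\|\ll m^6$ by (\ref{height}). By Theorem \ref{thm-count} with $L=2$,
the rank is at least
\[
\frac{m\log2}{7\log m+O(1)}=\Big(\frac{2\log2}{7\sqrt{3240b}}+o(1)\Big)\frac{\sqrt n}{\log n}.
\]
For the partition function we may take $\delta=1$ and $b=324$, by Theorem \ref{thm-regular}. Then
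$\sqrt{3240b}<1025$, and the constant above exceeds $1/5200$. The last assertion follows since the $r$-th prime
is $\gg r\log r$. \qed

\vskip 2mm
The proof uses only the values $a(k)$ with $n/3300\le k\le n$, so the theorem remains true for this range. We
also remark that the square root reflects the precision $e^{-\delta\sqrt k}$ of (\ref{regular}). Only $O(\sqrt n)$
binary scales lie above this error, and further terms of Rademacher's series would change only the constant. A
proof that $F(n)>n$ seems to need information of another kind.

\section{A theorem for short intervals}

A short interval leaves no room for the translation used above. In this section we replace it by an explicit chain
of polynomials. The product $(z;z)_1(z;z)_2\cdots(z;z)_M$, which was used by Atkinson \cite{atk} for a problem of
Erd\H{o}s and Szekeres, has about $M^2/2$ factors. Its expansion cancels so heavily that only $e^{O(M\log M)}$
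terms remain.

\begin{thm}\label{thm-short}
Let $a(k)$ be a regular sequence, for example $p(k)$. If $N$ is large and $R$ is an integer with
$2\le R\le N^{2/3}$, then the set $\{a(N),\ldots,a(N+R)\}$ has rank at least $R^{1/3}/50$.
\end{thm}

\pf Put $M=\lfloor(R-1)^{1/3}\rfloor$ and $m=M(M+1)/2$. Then
\[
R^{1/3}/2\le M\le N^{2/9},\qquad m\le N^{4/9}.
\]
Let $b_1,\ldots,b_m$ be the sequence $1;\ 1,2;\ 1,2,3;\ \ldots;\ 1,2,\ldots,M$, and put
\[
P_i(z)=\prod_{h=1}^i(1-z^{b_h}),\qquad\sigma_i=I(P_i,N),\qquad u_i=u(P_i,N).
\]
Since $\deg P_i\le M^3\le R-1$, each $u_i$ lies in the group generated by $a(N),\ldots,a(N+R)$.

Each $P_i$ has the form $(z;z)_1\cdots(z;z)_{l-1}\cdot(z;z)_j$ with $j\le l\le M$. The product
\[
(z;z)_1\cdots(z;z)_{l-1}=\prod_{0\le g<h<l}(1-z^{h-g})
\]
equals the Vandermonde determinant $\det(z^{gh})_{0\le g,h<l}$, up to a sign and a power of $z$. So it is a signed
sum of $l!$ monomials. Consequently,
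\begin{equation}\label{vander}
|P_i|\le2^MM!\le(2M)^M .
\end{equation}

For $t>0$ we have $0<P_i(e^{-t})\le1$. On the interval $1/N\le t\le2/N$, every factor $1-e^{-b_ht}$ is at least
$1/(2N)$. Thus, for large $N$,
\begin{equation}\label{sigma}
\sigma_i\ge c_0e^{-2}N^{-1}(2N)^{-i}\ge N^{-3i}\ge\exp(-3N^{4/9}\log N).
\end{equation}
Moreover, $P_{i+1}(e^{-t})\le Mt\,P_i(e^{-t})$. Splitting the integral at $t=N^{-1/2}$ and using (\ref{sigma}), we get
\[
\sigma_{i+1}\le MN^{-1/2}\sigma_i+O\big(e^{-\sqrt N}\big)\le2N^{-5/18}\sigma_i .
\]
By (\ref{approx}), (\ref{vander}) and (\ref{sigma}), we have $\log u_i=\sigma_i(1+o(1))$ as $N\to\infty$,
uniformly in $i$ and $R$. Since $5/18>1/4$, it follows that $u_i>1$ and $u_{i+1}^L\le u_i$, where
$L=\lfloor N^{1/4}\rfloor$.

By (\ref{height}) and (\ref{vander}), we may take $B=N^{M+2}$ in Theorem \ref{thm-count}. For large $N$ we have
$L\ge N^{1/5}$ and $1+3mLB\le N^{M+4}$. Hence the rank is at least
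\[
\frac{m}{5(M+4)}=\frac{M(M+1)}{10(M+4)}\ge\frac M{25}\ge\frac{R^{1/3}}{50}.
\]
This completes the proof. \qed

\section{Connection to the number of abelian groups}

Let $g(N)$ be the number of isomorphism classes of abelian groups of order $N$. If
$N=\ell_1^{e_1}\cdots\ell_d^{e_d}$ with distinct primes $\ell_i$, then
\[
g(N)=p(e_1)\cdots p(e_d).
\]
The problem of Erd\H{o}s and Ivi\'c \cite{ei} arose from the study of the values of $g$. Let $C(X)$ be the number of
distinct values $g(N)$ with $N\le X$, and let $D(X)$ be the number of integers up to $X$ that are values of $g$.

\begin{thm}\label{thm-groups}
There is a constant $c>0$ such that, for large $X$,
\[
C(X)\ge\exp\Big(c\Big(\frac{\log X}{\log\log X}\Big)^{1/7}\Big),\qquad
D(X)\ge\exp\big(c(\log X)^{1/6}\big).
\]
\end{thm}

\pf Apply Theorem \ref{thm-scales} to $p(k)$. Separating positive and negative exponents, write $u_i=y_i/z_i$, where
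each of $y_i$ and $z_i$ is a product of $O(m^4)$ numbers $p(k)$ with $k\ll m^2$. For a subset $S$ of
$\{1,\ldots,m\}$, put
\[
Y_S=\prod_{i\in S}y_i\prod_{i\notin S}z_i=z_1\cdots z_m\prod_{i\in S}u_i .
\]
These $2^m$ integers are distinct by Theorem \ref{thm-count}. Each has the form $p(e_1)\cdots p(e_d)$ with
$d\ll m^5$ and $e_j\ll m^2$. Since $\log p(k)\ll\sqrt k$, we have $\log Y_S\ll m^6$. Taking $\ell_1,\ldots,\ell_d$ to
be the first $d$ primes, we see that $Y_S=g(N)$ with $\log N\ll m^7\log m$. It remains to choose $m$ as large as these
two bounds permit. \qed

\vskip 2mm
The value $g(N)$ depends only on the partition formed by the exponents $e_j$, whose sum is at most $\log N/\log2$.
Therefore $\log C(X)\ll\sqrt{\log X}$, and Theorem \ref{thm-groups} shows that $\log C(X)$ lies between two fixed
powers of $\log X$.

\section{A more general theorem}

The particular constants in (\ref{bessel}) played no role in the proof of Theorem \ref{thm-regular}. This leads to the
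following extension.

\begin{thm}\label{thm-general}
Let $a(k)$ be a sequence of positive integers. Suppose that there are constants $C,\kappa,\delta>0$, $\nu>-1$ and
$\alpha<1$ such that
\begin{equation}\label{general}
a(k)=Cx^{-\nu}I_\nu(x)\big(1+O(e^{-\delta\sqrt k})\big),\qquad x=\kappa\sqrt{k-\alpha}.
\end{equation}
Fix integers $d\ge1$ and $r\ge0$. Then, for large $n$, the set $\{a(dk+r):1\le k\le n\}$ has rank
$\gg\sqrt n/\log n$, and its elements have $\gg\sqrt n/\log n$ distinct prime factors altogether.
\end{thm}

\pf The sequence $a(dk+r)$ again satisfies (\ref{general}), with $\kappa\sqrt d$ in place of $\kappa$ and
$(\alpha-r)/d$ in place of $\alpha$. The part of the proof of Theorem \ref{thm-regular} that follows (\ref{bessel})
uses only the conditions $\nu>-1$, $\kappa>0$ and $\alpha<1$. Hence this sequence is regular, and Theorem
\ref{thm-main} applies. \qed

\vskip 2mm
For example, let $Q(k)$ be the number of partitions of $k$ into distinct parts, the objects on which Franklin's
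involution acts. Hua's formula \cite{hua} gives
\[
Q(k)=\frac{\pi}{\sqrt{24k+1}}\,I_1(x)+O(e^{x/2}),\qquad x=\frac\pi{\sqrt3}\sqrt{k+\frac1{24}}\,.
\]
Similarly, the coefficients $c(k)$ of the modular invariant $j$ satisfy \cite{rad2}
\[
c(k)=\frac{2\pi}{\sqrt k}\,I_1(x)+O(e^{x/2}),\qquad x=4\pi\sqrt k .
\]
Both formulas are of the form (\ref{general}) with $\nu=1$. Thus each of the products
\[
\prod_{k\le n}Q(k),\qquad\prod_{k\le n}c(k),\qquad\prod_{k\le n}p(5k+4)
\]
has $\gg\sqrt n/\log n$ distinct prime factors. Theorem \ref{thm-short} applies to these three sequences as well.

\end{document}
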